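\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\bdim}{\operatorname{bdim}}
\newcommand{\se}{\operatorname{se}}
\newcommand{\gap}{\operatorname{gap}}
\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus

\begin{document}

\title[Boolean dimension and dim-boundedness: A short proof]
{Boolean dimension and dim-boundedness:\\
A short proof for planar cover graphs with a zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{06A07}
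\keywords{Poset, planar graph, Boolean dimension, standard example,
depth-first search}

\begin{abstract}
Ne\v{s}et\v{r}il and Pudl\'ak asked in 1989 whether the Boolean dimension of
planar posets is bounded. For posets $P$ with a planar cover graph and a unique
minimal element, Blake, Micek and Trotter proved that $\bdim(P)\le10$ and that
$\dim(P)\le2\se(P)+2$, where $\se(P)$ is the standard example number. We give
short, self-contained proofs of both theorems, and lower the first bound to~$9$.
Planarity is used once, to lay out the cover graph on a line by a depth-first
search. Everything after that is an argument about intervals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two notions of dimension}

Posets in this paper are finite and nonempty. The \emph{dimension} $\dim(P)$ of
a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least positive
number of linear orders whose intersection is $P$. Thus the question whether
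$x\le y$ in $P$ is a conjunction of $\dim(P)$ comparisons in linear orders.
Allowing other ways of combining the comparisons leads to a notion of Gambosi,
Ne\v{s}et\v{r}il and Talamo~\cite{GNT90}. The \emph{Boolean dimension}
$\bdim(P)$ is the least positive $d$ for which there are linear orders
$L_1,\dots,L_d$ on the elements of $P$ and a function
$\phi\colon\{0,1\}^d\to\{0,1\}$ such that, for all $x,y\in P$,
\[
  x\le y\text{ in }P
  \iff
  \phi\bigl([x\le y\text{ in }L_1],\dots,[x\le y\text{ in }L_d]\bigr)=1.
\]
Here the brackets denote truth values.

The \emph{cover graph} of $P$ joins $x$ and $y$ whenever $x<y$ and no element
lies strictly between them. Planarity does not bound dimension.
Kelly~\cite{Kel81} showed this for planar diagrams, and Trotter~\cite{Tro78} for
planar cover graphs, even in the presence of a \emph{zero}, that is, a unique
minimal element. For Boolean dimension the question was raised in~\cite{NP89},
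originally for planar diagrams, and to our knowledge it is still open.

\begin{problem}[Ne\v{s}et\v{r}il and Pudl\'ak]
Is there a constant that bounds $\bdim(P)$ whenever the cover graph of $P$ is
planar?
\end{problem}

Boolean dimension is known to be bounded for spherical orders with a
zero~\cite{BF96} and for posets with cover graphs of bounded
treewidth~\cite{FMM20}. Blake, Micek and Trotter~\cite{BMT22} settled the case
of a planar cover graph and a zero, with the bound $13$ in 2022 and $10$ in their
2026 revision. Our purpose is to give a much shorter proof. It also saves one
linear order.

\begin{theorem}\label{thm:bdim}
Every poset $P$ with a planar cover graph and a zero satisfies $\bdim(P)\le9$.
\end{theorem}

\subsection{Standard examples and dim-boundedness}

For $d\ge2$, the \emph{standard example} $S_d$ has elements
$a_1,\dots,a_d,b_1,\dots,b_d$, and its only strict comparabilities are $a_i<b_j$
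for $i\ne j$. Its dimension is $d$. Let $\se(P)$ be the largest $d$ such that
$S_d$ is isomorphic to a subposet of $P$, or $1$ if there is no such $d$. A class
of posets is \emph{$\dim$-bounded} if dimension is bounded on it by a function
of $\se$. Our method also gives the second main result of~\cite{BMT22}.

\begin{theorem}[Blake, Micek and Trotter]\label{thm:dim}
Every poset $P$ with a planar cover graph and a zero satisfies
$\dim(P)\le2\se(P)+2$.
\end{theorem}

Starting from the proof in~\cite{BMT22}, Hodor and Trotter~\cite{HT23} showed
that the standard example can be found inside one of the posets
of~\cite{Tro78}. Without the assumption of a zero, Blake, Hodor, Micek, Seweryn
and Trotter proved $\dim(P)=O(\se(P)^8)$ for planar cover graphs~\cite{BHMST25}
and $\dim(P)\le96\se(P)+672$ for planar diagrams~\cite{BHMST26}.

\subsection{Comparison with the original proof}

The argument of~\cite{BMT22} takes place in the plane. It uses a leftmost and a
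rightmost spanning tree, develops a theory of the shadows enclosed between them,
and then locates elements relative to separating paths. We use one tree, and we
discard the drawing as soon as that tree has been built. The main new step is
Lemma~\ref{lem:gates}, which expresses the comparabilities that matter in the
form
\[
  a<b\iff\text{an interval $H(a)$ meets a finite set $X(b)$.}
\]
For Theorem~\ref{thm:bdim}, the difficult pairs then become inclusions between
intervals, and inclusion of intervals is a two-dimensional order. This replaces
the analysis of tilting comparabilities and the Completion lemma
of~\cite{BMT22}. For Theorem~\ref{thm:dim}, the same description removes the
need for the weak edges of their auxiliary digraph.

We use no lemma from~\cite{BMT22}, but we owe the overall plan to that paper.
The plan is to remove two reversible sets of pairs, and to split the rest by the
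parity of a depth so that each strict alternating cycle has a single address. The
division into safe and dangerous pairs, the shape of the Boolean formula, and the
idea of coloring pairs by longest chains of alternating $2$-cycles are also
theirs. We keep some of their terms, with different definitions. Our tree is the
tree of leftmost paths used in~\cite{KMT24,BMT22}. Searching a plane digraph in
rotation order to encode reachability goes back to Kameda~\cite{Kam75}, and
describing a plane graph by two systems of nested intervals, read off along a
spanning tree, is classical~\cite{Mul67,Tur84}.

Section~\ref{sec:labels} recalls the application to labeling schemes, and
Section~\ref{sec:background} lists the textbook facts we need.
Section~\ref{sec:common} contains the material shared by the two proofs, which
are finished in Sections~\ref{sec:bdim} and~\ref{sec:dim}.

\section{Reachability Labels from Boolean Dimension}\label{sec:labels}

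For planar digraphs on $n$ vertices, Thorup~\cite{Tho04} constructed labels of
$O(\log^2n)$ bits such that the labels of $u$ and $v$ determine whether there is
a directed path from $u$ to $v$. As observed in~\cite{BMT22}, a bound on Boolean
dimension gives shorter labels when some vertex reaches all the others. In that
case the strong components, ordered by reachability, form a poset with a zero.
Its cover graph is a minor of the underlying graph, so it is planar. Label each
vertex with the positions of its component in the nine linear orders of
Theorem~\ref{thm:bdim}. Since our function $\phi$ does not depend on the poset,
we obtain the following.

\begin{corollary}
Planar digraphs on $n$ vertices in which some vertex reaches all the others have
reachability labels of $9\lceil\log_2n\rceil$ bits.
\end{corollary}

\section{Notation and Background Material}\label{sec:background}

Inequalities between elements refer to $P$ unless another order is named. We
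write $U[a]=\{x\in P:a\le x\}$, and call $Z\subseteq P$ an \emph{upset} if
$U[a]\subseteq Z$ for all $a\in Z$. An edge of the cover graph is always written
$uv$ with $u<v$, and is directed from its \emph{tail} $u$ to its \emph{head}
$v$. So $a\le b$ if and only if there is a directed path from $a$ to $b$.

A set of ordered incomparable pairs is \emph{reversible} if some linear extension
of $P$ puts $b$ before $a$ for every pair $(a,b)$ in the set. If $d\ge1$
reversible sets cover all incomparable pairs, then $\dim(P)\le d$. A
\emph{strict alternating cycle} is a sequence $(a_1,b_1),\dots,(a_k,b_k)$ of
$k\ge2$ incomparable pairs, indexed modulo $k$, such that $a_i\le b_j$ exactly
when $j=i+1$. The $a_i$ then form a $k$-element antichain, and so do the $b_i$.
We use three elementary facts; see also~\cite{Tro92}.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:cycle} A set of incomparable pairs is reversible if and only if it
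contains no strict alternating cycle (Trotter and Moore~\cite{TM77}).
\item\label{F:intervals} A finite family of nonempty real intervals, ordered by
inclusion, has dimension at most $2$ (Dushnik and Miller~\cite{DM41}). Indeed,
comparing left ends and comparing right ends embeds it in a product of two
chains.
\item\label{F:subst} Substituting posets of dimension at most $2$ for the
elements of a poset of dimension at most $2$ gives a poset of dimension at most
$2$. One simply substitutes in each of the two linear orders. Disjoint unions are
a special case.
\end{enumerate}

\section{The Part Shared by the Two Proofs}\label{sec:common}

From now on, $P$ is a poset with a zero $x_0$ and a planar cover graph $G$.

\subsection{Laying Out the Cover Graph on a Line}

The first lemma is the only place where planarity is used.

\begin{lemma}\label{lem:layout}
One can choose a closed interval $I_x$ for each $x\in P$, a set of edges of $G$
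called \emph{arcs}, and a closed interval $J_e=[t(e),h(e)]$ for each arc $e$, so
that all the endpoints are distinct and the following hold.
\begin{enumerate}
\item\label{L:I} Any two of the intervals $I_x$ are nested or disjoint, and
$I_x\supseteq I_y$ implies $x\le y$.
\item\label{L:edge} If an edge $uv$ is an arc, then $I_u$ lies entirely to the
left of $I_v$. Otherwise $I_u\supseteq I_v$.
\item\label{L:ends} For an arc $e=uv$, the smallest interval $I_x$ containing
$t(e)$ is $I_u$, and the smallest one containing $h(e)$ is $I_v$.
\item\label{L:J} Any two of the intervals $J_e$ are nested or disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $G$ on the sphere and run the following depth-first search, starting with a
visit to $x_0$. A visit to $v$ inspects the edges at $v$, both incoming and
outgoing, once each in clockwise order. It starts just after the edge along which
$v$ was reached and stops just before that edge; at $x_0$ it starts anywhere and
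inspects all edges. When the inspected edge has tail $v$ and its head $w$ has not
yet been reached, we add the edge to a tree $T$ and complete a visit to $w$
before continuing at $v$. Since $x_0$ is a zero, $T$ spans $G$.

Record the search on the real line, with time running \emph{from right to left}
and distinct events at distinct moments. Let $I_x$ be the period of the visit to
$x$. These periods are nested or disjoint, and $I_x\supseteq I_y$ means that $T$
has a directed path from $x$ to $y$. This gives~\ref{L:I}. The arcs are the edges
outside $T$. For an arc $e=uv$, let $t(e)$ and $h(e)$ be the moments at which $e$
is inspected at $u$ and at $v$, respectively. This gives~\ref{L:ends}.

Statement~\ref{L:edge} is clear for edges of $T$, so let $e=uv$ be an arc. We
have $I_v\not\supseteq I_u$ because $u<v$. We have $I_u\not\supseteq I_v$ because
$e$, being a cover relation, is the only directed path from $u$ to $v$. Hence the
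two visits are disjoint in time. As $v$ had already been reached at the moment
$t(e)$, its visit is the earlier one. So $I_u$ is to the left of $I_v$, and in
particular $t(e)<h(e)$.

Finally, a thin neighborhood of $T$ is a disc. Its boundary crosses each arc
twice, once near each end, and the crossings occur along the boundary in the
order of the inspections. The parts of the arcs outside this disc are pairwise
disjoint curves in the complementary disc. Therefore no two of them have
interlacing ends, which is~\ref{L:J}.
\end{proof}

Fix such a layout and write $\pi(x)=\min I_x$. We say that $x$ is \emph{left of}
$y$, and $y$ is \emph{right of} $x$, if $I_x$ lies entirely to the left of $I_y$.
Statements \ref{L:edge} and~\ref{L:I} give, respectively,
\begin{align}
  x<y\ &\Longrightarrow\ \pi(x)<\pi(y),\label{eq:mono}\\
  \pi(x)\le\pi(y)\text{ and }x\not\le y\ &\Longrightarrow\
  x\text{ is left of }y.\label{eq:left}
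\end{align}
In particular, every antichain is linearly ordered from left to right. We say
that $x$ is \emph{under} an arc $e$ if $I_x\subseteq J_e$.

\begin{lemma}\label{lem:trap}
Let $e=uv$ be an arc and let $a\not\le v$. Then either all elements of $U[a]$ are
under $e$, or $I_x\cap J_e=\emptyset$ for all $x\in U[a]$.
\end{lemma}

\begin{proof}
Let $x\in U[a]$. If $I_x$ contained $t(e)$ or $h(e)$, then
Lemma~\ref{lem:layout}\ref{L:ends} would give $x\le u$ or $x\le v$, and so
$a\le v$. Hence $I_x$ is either in the interior of $J_e$ or disjoint from $J_e$.
The same alternative holds at both ends of any edge $g$ within $U[a]$. This is
clear if the intervals of the two ends are nested. Otherwise $g$ is an arc, and
by Lemma~\ref{lem:layout}\ref{L:J} the interval $J_g$ cannot have one endpoint in
the interior of $J_e$ and the other outside $J_e$. Since $U[a]$ induces a
connected subgraph of $G$, the lemma follows.
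\end{proof}

\subsection{Pockets, Regions and Depth}

For an arc $e=uv$, put
\[
  K_e=I_v\cap J_e=[\pi(v),h(e)].
\]
The \emph{pocket} of $e$ is the set of all $x\in P$ with $I_x\subseteq K_e$.
These are the descendants of $v$ in the search tree that $e$ passes over on its
way to $v$. Since $K_e\subsetneq I_v$, each of them satisfies $v<x$.

\begin{proposition}\label{pro:pockets}
Every pocket is an upset. Any two of the intervals $K_e$, and hence any two
pockets, are nested or disjoint.
\end{proposition}

\begin{proof}
Let $x$ be in the pocket of $e=uv$ and let $x\le x'$. Since $x\not\le v$,
Lemma~\ref{lem:trap} puts $x'$ under $e$. Also $\pi(v)<\pi(x')$
by~\eqref{eq:mono}, so $I_{x'}\subseteq K_e$.

Suppose that $K_e$ meets $K_{e'}$, where $e=uv$, $e'=u'v'$ and $h(e)<h(e')$. Then
$h(e)\in K_{e'}\subseteq I_{v'}$, so $I_v\subseteq I_{v'}$ by
Lemma~\ref{lem:layout}\ref{L:ends}. Therefore $K_e\subseteq K_{e'}$.
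\end{proof}

We define a rooted tree of subsets of $P$, called \emph{regions}. The root is
$P$. The \emph{children} of a region $Z$ are the inclusion-maximal sets among the
nonempty pockets of arcs with tail in $Z$. By Proposition~\ref{pro:pockets},
every region is an upset, and its children are pairwise disjoint proper subsets
of it. So any two regions are nested or disjoint. The \emph{depth} of a region is
its distance from the root. The \emph{depth} of a pair $(a,b)$ is the depth of
the smallest region containing both $a$ and $b$.

\subsection{Entering a Region}

Let $W\ne P$ be a region. Fix an arc $f$ whose pocket is $W$, let $y$ be its
head, and let $K=K_f$. Call an arc $e$ a \emph{gate} of $W$ if $t(e)\notin K$ and
$h(e)\in K$. For example, $f$ is a gate. For $a\in P\setminus W$ and $b\in W$,
define
\begin{align*}
  H_W(a)&=\text{the convex hull of }K\cap\textstyle\bigcup_{x\in U[a]}I_x,\\
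  X_W(b)&=\{h(e): e=uv\text{ is a gate of $W$ and }v\le b\},\\
  \gap_W(b)&=\text{the component of $\mathbb{R}\setminus X_W(b)$ that contains }
  \pi(b).
\end{align*}
We omit the subscript when $W$ is clear. The set $H(a)$ is a bounded closed
interval, possibly empty, and $\gap(b)$ is an open interval. Directly from the
definitions, for $a,a'\notin W$ and $b,b'\in W$,
\begin{gather}
  a\le a'\ \Longrightarrow\ H(a)\supseteq H(a'),\qquad
  b\le b'\ \Longrightarrow\ X(b)\subseteq X(b'),\label{eq:HX}\\
  a<b\ \Longrightarrow\ \pi(b)\in H(a).\label{eq:pi}
\end{gather}

\begin{lemma}\label{lem:gates}
Let $W\ne P$ be a region.
\begin{enumerate}
\item\label{G:meet} For $a\notin W$ and $b\in W$, we have $a<b$ if and only if
$H(a)$ meets $X(b)$.
\item\label{G:child} Both $X$ and $\gap$ are constant on each child $W'$ of $W$.
In particular, an element outside $W$ is below all elements of $W'$ or below none
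of them.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{G:meet} Suppose that $a<b$. If $a\le y$, then $h(f)\in H(a)\cap X(b)$.
Otherwise, on a directed path from $a$ to $b$, take the edge $e=uv$ with
$u\notin W$ and $v\in W$. The interval $I_u$ contains neither endpoint of $K$, as
this would force $I_u\supseteq I_y$ and $a\le u\le y$. It is not contained in $K$
either, so it is disjoint from $K$. Since $I_v\subseteq K$, the edge $e$ is an
arc and a gate, and $h(e)\in H(a)\cap X(b)$.

Conversely, let $e=uv$ be a gate with $v\le b$ and $h(e)\in H(a)$. Note that
$J_e\cap K=[\min K,h(e)]$. If $a\not\le v$, then by Lemma~\ref{lem:trap} the
intervals $I_x$ with $x\in U[a]$ all lie in the interior of $J_e$ or all miss
$J_e$. Then $H(a)$ lies strictly on one side of $h(e)$, a contradiction. So
$a\le v\le b$.

\ref{G:child} The child $W'$ is the pocket of an arc $g$ with both ends in $W$,
so $J_g\subseteq K$. Let $z$ be the head of $g$, and let $b\in W'$. Consider a
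gate $e=uv$ of $W$. Since $t(e)\notin J_g$, Lemma~\ref{lem:layout}\ref{L:J} gives
$h(e)\notin J_g$. Thus $v$ is not under $g$, while $b$ is. By
Lemma~\ref{lem:trap}, $v\le b$ implies $v\le z$, and the converse holds because
$z<b$. Hence $X(b)=X(z)$. Moreover, $J_g$ misses this set and contains $\pi(b)$,
so $\gap(b)$ is the component of $\mathbb{R}\setminus X(z)$ containing $J_g$. The
last assertion now follows from~\ref{G:meet}.
\end{proof}

\subsection{Three Types of Incomparable Pairs}

An incomparable pair $(a,b)$ is
\begin{itemize}
\item \emph{backward} if $b$ is left of $a$;
\item \emph{long} if $a$ is left of $b$ and there is a \emph{witness}
$c\in U[a]$, right of $b$, such that every region containing $b$ and $c$ also
contains $a$;
\item \emph{short} otherwise.
\end{itemize}
Thus, if $(a,b)$ is short and $c\in U[a]$ is right of $b$, then some region
contains $b$ and $c$ but not $a$.

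\begin{proposition}\label{pro:long}
The backward pairs form a reversible set, and so do the long pairs.
\end{proposition}

\begin{proof}
By~\eqref{eq:mono}, sorting by $\pi$ gives a linear extension. It reverses all
backward pairs.

Suppose that long pairs $(a_1,b_1),\dots,(a_k,b_k)$, with witnesses
$c_1,\dots,c_k$, form a strict alternating cycle. We may assume that $a_1$ is the
rightmost of the $a_i$. Then $\pi(a_k)<\pi(a_1)<\pi(b_1)$, so a directed path
from $a_k$ to $b_1$ has an edge $e=uv$ with $\pi(u)<\pi(a_1)\le\pi(v)$. We have
$u\not\le a_1$ and $a_1\not\le v$, because $a_k\not\le a_1$ and
$a_1\not\le b_1$. By~\eqref{eq:left}, $a_1$ is right of $u$ and left of $v$. So
$e$ is an arc and $a_1$ is under it, and by Lemma~\ref{lem:trap} so is $c_1$. As
$\pi(v)\le\pi(b_1)$ and $b_1$ is left of $c_1$, both $b_1$ and $c_1$ are in the
pocket of $e$. This pocket is contained in a child $W$ of the smallest region
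containing $u$. Now $a_1\in W$, because $c_1$ is a witness. On the other hand
$a_k\notin W$, because $a_k\le u$ and $u\notin W$.

Let $f$ be an arc with pocket $W$, and let $y$ be its head. Since $y<a_1$, no
$a_i$ satisfies $a_i\le y$. Hence, if $b_{i+1}$ is under $f$, then so are $a_i$
and $c_i$ by Lemma~\ref{lem:trap}, and so is $b_i$, which lies between them.
Going backward around the cycle from $b_1$, we find that every $c_i$ is under
$f$.

Now go forward from $a_1$. If $a_i\in W$, then $b_{i+1}\in W$. The witness
$c_{i+1}$ is right of $b_{i+1}$ and under $f$, so it is in $W$ too, and therefore
$a_{i+1}\in W$. We arrive at $a_k\in W$, a contradiction. By~\ref{F:cycle}, the
set of long pairs is reversible.
\end{proof}

\subsection{The Address of a Short Pair}

If some region contains $b$ but not $a$, we call the largest such region the
\emph{address} of $(a,b)$. Equivalently, the address is the region that contains
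$b$ but not $a$ and whose parent contains $a$.

\begin{lemma}\label{lem:address}
In a strict alternating cycle of short pairs whose depths have the same parity,
every pair has an address, and all these addresses are equal.
\end{lemma}

\begin{proof}
Let $(a_1,b_1),\dots,(a_k,b_k)$ be the cycle, with $b_1$ the leftmost of the
$b_i$. Let $Z$ be the smallest region containing all its elements. Whenever
$b_{i+1}$ is right of $b_i$, some region contains both of them but not $a_i$,
since $(a_i,b_i)$ is short. That region is contained in a child of $Z$. In
particular, $b_1$ and $b_2$ lie in one child $W$ of $Z$. If $b_i\in W$ with
$2\le i<k$, then $b_{i+1}$ is either right of $b_i$ or between $b_1$ and $b_i$.
In the first case $b_{i+1}\in W$ by what we have just seen, and in the second
because $W$ is a pocket. So $W$ contains every $b_i$.

It remains to show that $W$ contains no $a_i$. By the minimality of $Z$, it does
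not contain all of them. If it contains some, choose $i$ with $a_i\notin W$ and
$a_{i+1}\in W$. The pair $(a_i,b_i)$ has the same depth as $Z$. By parity, the
smallest region containing $a_{i+1}$ and $b_{i+1}$ is not $W$, so these two
elements lie in one child of $W$. As $a_i\le b_{i+1}$,
Lemma~\ref{lem:gates}\ref{G:child} gives $a_i<a_{i+1}$, a contradiction.
\end{proof}

\section{Boolean Dimension is at Most Nine}\label{sec:bdim}

Call a short pair $(a,b)$ \emph{plain} if no element of $U[a]$ is right of $b$.
The plain pairs form a reversible set, since in a strict alternating cycle of
them $b_{i+1}$ would be left of $b_i$ for every $i$. (Extremal sets of this kind
are also used in~\cite{BHMST26}.)

For a region $W$ with parent $Z$, let $A_W$ be the set of elements of
$Z\setminus W$ that are below some, but not all, elements of $W$.

Let $(a,b)$ be short and not plain. Take $c\in U[a]$ right of $b$, and a region
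$W$ containing $b$ and $c$ but not $a$. Since $a$ is below $c$ and not below $b$,
Lemma~\ref{lem:gates}\ref{G:child} shows that $a$ cannot lie outside the parent
of $W$. So $W$ is the address of $(a,b)$, and $a\in A_W$. Call the pair
\emph{safe} if $\pi(b)<\min H_W(a)$, and \emph{dangerous} otherwise.
By~\eqref{eq:pi} we have $\pi(b)<\pi(c)\le\max H_W(a)$. Thus for a dangerous pair
the closed interval $H_W(a)$ contains $\pi(b)$. It misses $X_W(b)$ by
Lemma~\ref{lem:gates}\ref{G:meet}, and hence
\begin{equation}\label{eq:dangerous}
  H_W(a)\subsetneq\gap_W(b)\qquad
  \text{for every dangerous pair $(a,b)$ with address $W$.}
\end{equation}

\begin{proposition}\label{pro:safe}
The safe pairs of even depth form a reversible set, and so do the safe pairs of
odd depth.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:address}, the pairs of a strict alternating cycle in either set
have a common address $W$. By~\eqref{eq:pi},
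$\pi(b_i)<\min H_W(a_i)\le\pi(b_{i+1})$ for every $i$, which is impossible.
\end{proof}

We do not reverse the dangerous pairs in linear extensions. Instead, we
use~\eqref{eq:dangerous} to place them in two-dimensional orders that share no
strict inequality with $P$.

\begin{lemma}\label{lem:Q}
For every region $Z$ there is a partial order $Q_Z$ on $Z$, of dimension at most
$2$, such that
\begin{enumerate}
\item\label{Q:dangerous} $a<b$ in $Q_Z$ for every dangerous pair $(a,b)$ of
elements of $Z$ whose depth has the same parity as the depth of $Z$;
\item\label{Q:avoid} there are no $x,x'$ with $x<x'$ in both $P$ and $Q_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that the sets $A_W\cup W$, for the children $W$ of $Z$, are
pairwise disjoint. Distinct children $W_1$ and $W_2$ are disjoint upsets, so it
suffices to rule out an element $a\in A_{W_1}\cap A_{W_2}$. Let $W_i$ be the
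pocket of $f_i$. By Proposition~\ref{pro:pockets}, we may assume that $K_{f_1}$
lies entirely to the left of $K_{f_2}$, so that no element of $W_2$ is under
$f_1$. As $a\in A_{W_1}$, the set $U[a]$ meets $W_1$ and does not contain the
head of $f_1$. By Lemma~\ref{lem:trap}, all of $U[a]$ is under $f_1$. So $U[a]$
misses $W_2$, a contradiction.

We now use induction on $|Z|$. For each child $W$ of $Z$, assign the nonempty
interval $C(x)=H_W(x)$ to each $x\in A_W$, and $C(x)=\gap_W(x)$ to each $x\in W$.
Put $x<x'$ in $Q_Z$ if either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{R:a} $x$ and $x'$ lie in the same set $A_W\cup W$ and
$C(x)\subsetneq C(x')$, or
\item\label{R:b} $x<x'$ in $Q_{Z'}$ for some grandchild $Z'$ of $Z$.
\end{enumerate}
By Lemma~\ref{lem:gates}\ref{G:child}, $C$ is constant on every grandchild. So on
$A_W\cup W$, the relation $Q_Z$ arises from the inclusion order of the distinct
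intervals $C(x)$ by substituting, for each interval, a disjoint union of orders
$Q_{Z'}$ and single elements. The whole of $Q_Z$ is a disjoint union of these
posets and single elements. By \ref{F:intervals} and~\ref{F:subst}, it is a
partial order of dimension at most $2$.

A pair as in~\ref{Q:dangerous} either has the same depth as $Z$ or lies in a
grandchild. In the first case its address is a child of $Z$, and~\ref{R:a}
applies by~\eqref{eq:dangerous}. In the second case~\ref{R:b} applies by
induction.

For~\ref{Q:avoid}, let $x<x'$ in $P$. Induction excludes~\ref{R:b}. To
exclude~\ref{R:a}, suppose that $x,x'\in A_W\cup W$. Since $W$ is an upset, there
are three cases. If $x,x'\in A_W$, then $C(x)\supseteq C(x')$ by~\eqref{eq:HX}.
If $x\in A_W$ and $x'\in W$, then $C(x)$ meets $X_W(x')$ by
Lemma~\ref{lem:gates}\ref{G:meet}, while $C(x')$ does not. If $x,x'\in W$, then
$C(x')$ misses $X_W(x)$ by~\eqref{eq:HX}, and $C(x)$ is a maximal interval
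missing $X_W(x)$. In no case is $C(x)\subsetneq C(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdim}]
Take linear extensions $L_1,\dots,L_5$ of $P$ that reverse, respectively, the
backward pairs, the long pairs, the plain pairs, the safe pairs of even depth and
the safe pairs of odd depth. Let $Q_0=Q_P$. Let $Q_1$ be the disjoint union of
the orders $Q_W$ over the children $W$ of $P$, with the remaining elements of $P$
added as isolated points. For $\theta\in\{0,1\}$, write $Q_\theta$ as the
intersection of two linear orders, and let $L_{6+2\theta}$ and $L_{7+2\theta}$ be
these two orders turned upside down. Set
\[
  \phi(\xi_1,\dots,\xi_9)=
  \xi_1\wedge\dots\wedge\xi_5\wedge(\xi_6\vee\xi_7)\wedge(\xi_8\vee\xi_9).
\]

Let $a,b\in P$ and $\xi_i=[a\le b\text{ in }L_i]$. The clause
$\xi_{6+2\theta}\vee\xi_{7+2\theta}$ fails exactly when $a<b$ in $Q_\theta$. So
if $a\le b$ in $P$, then $\phi=1$ by Lemma~\ref{lem:Q}\ref{Q:avoid}. If $b<a$, or
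if $(a,b)$ is incomparable and not dangerous, then one of $\xi_1,\dots,\xi_5$ is
$0$. If $(a,b)$ is dangerous and its depth has parity $\theta$, then $a<b$ in
$Q_\theta$ by Lemma~\ref{lem:Q}\ref{Q:dangerous}. Thus $\phi=0$ whenever
$a\not\le b$ in $P$.
\end{proof}

\section{Dimension and Standard Examples}\label{sec:dim}

Let $s=\se(P)$. In view of Lemma~\ref{lem:address}, we can treat one region at a
time.

\begin{lemma}\label{lem:color}
Let $W\ne P$ be a region, and let $\mathcal{I}$ be the set of incomparable pairs
$(a,b)$ with $a\notin W$ and $b\in W$. Then $\mathcal{I}$ can be colored with
$1,\dots,s$ so that no strict alternating cycle is monochromatic.
\end{lemma}

\begin{proof}
For $a,a'\notin W$ with $H(a)$ and $H(a')$ nonempty, write $a\lhd a'$ if
$\min H(a)<\min H(a')$ and $\max H(a)<\max H(a')$. On $\mathcal{I}$, define
\[
  (a,b)\prec(a',b')\iff a\lhd a',\quad a<b'\quad\text{and}\quad a'<b.
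\]
We claim that $\prec$ is transitive. Let $(a,b)\prec(a',b')\prec(a'',b'')$.
Clearly $a\lhd a''$. By Lemma~\ref{lem:gates}\ref{G:meet}, there is a point
$p\in H(a')\cap X(b)$, and $p\notin H(a)$. Since $a\lhd a'$, the point $p$ is to
the right of $H(a)$. By~\eqref{eq:pi}, $\pi(b')$ lies in both $H(a)$ and
$H(a'')$. Therefore
\[
  \min H(a'')\le\pi(b')<p\le\max H(a')<\max H(a'').
\]
So $H(a'')$ meets $X(b)$, and $a''<b$. The mirror argument, applied to a point of
$H(a')\cap X(b'')$, gives $a<b''$. This proves the claim.

Thus $\prec$ is a strict partial order. The elements of a chain of $n\ge2$ pairs
induce a copy of $S_n$, so every chain has at most $s$ pairs. Give color $s$ to
the maximal pairs. Color every other pair with its \emph{height}, the largest
size of a chain ending in it, which is at most $s-1$.

Suppose that $(a_1,b_1),\dots,(a_k,b_k)$ is a strict alternating cycle in color
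$m$. By Lemma~\ref{lem:gates}\ref{G:meet}, $H(a_i)$ meets $X(b_{i+1})$ and no
other $H(a_j)$ does. Hence
\begin{equation}\label{eq:private}
  H(a_i)\not\subseteq\bigcup_{j\ne i}H(a_j)\qquad\text{for every }i.
\end{equation}
In particular, $\lhd$ orders the $a_i$ linearly. For each $i$, the pair
$(a_{i-1},b_{i+1})$ belongs to $\mathcal{I}$. In the order $\prec$, it is above
$(a_i,b_i)$ if $a_i$ is first in $\lhd$, and below $(a_i,b_i)$ if $a_i$ is last.
So the cycle contains a nonmaximal pair and a nonminimal pair. The former shows
that $m<s$, so all pairs of the cycle are nonmaximal and have height $m$. The
latter then shows that $m>1$.

Consequently, for each $i$ there are pairs with
$(a',b')\prec(a_i,b_i)\prec(a'',b'')$, and~\eqref{eq:pi} gives
\[
  \pi(b_i)\in H(a')\cap H(a'')\subseteq H(a_i).
\]
Also $\pi(b_i)\in H(a_{i-1})$. So cyclically consecutive intervals $H(a_{i-1})$
and $H(a_i)$ intersect, and each union in~\eqref{eq:private} is an interval. If
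$k\ge3$, then~\eqref{eq:private} fails for an $a_i$ that is neither first nor
last in $\lhd$. If $k=2$, then the two pairs are comparable in $\prec$, so their
heights differ. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Fix a coloring as in Lemma~\ref{lem:color} for each region $W\ne P$. Give each
short pair the color it receives at its address, or color $1$ if it has no
address. Split the short pairs into $2s$ classes according to color and parity of
depth. By Lemma~\ref{lem:address}, the pairs of a strict alternating cycle within
one class would have a common address, contrary to Lemma~\ref{lem:color}. So
every class is reversible. Together with the two sets of
Proposition~\ref{pro:long}, the classes cover all incomparable pairs, and
$\dim(P)\le2s+2$.
\end{proof}

\end{document}
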